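\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ad}{\mathbb A}
\newcommand{\hZ}{\hat{\mathbb Z}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Lat}{\mathcal L}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{Rigidity of Bost--Connes--Marcolli systems and the Galois symmetries of the Siegel modular variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
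\maketitle

\begin{abstract}
We determine how the symmetries of the Bost--Connes--Marcolli system of the Siegel modular variety act on its pure ground states, in every degree $n\geq1$. They act exactly through complex conjugation and the group $GSp_{2n}(\Ad_f)/\Q^\times$ of Galois automorphisms of the Siegel modular field. Thus, up to complex conjugation, this field and the special points are invariants of the abstract $C^*$-dynamical system. More generally, we consider Shimura data whose adjoint group is $\Q$-simple and whose centre is compact modulo scalars. We show that the system determines the adjoint group over $\Q$. When the Shimura variety is not compact, every isomorphism of systems acts on each connected component through an isomorphism of algebraic groups.
\end{abstract}

\section{Introduction}

Bost and Connes \cite{BC} expressed the class field theory of $\Q$ through two objects, a $C^*$-dynamical system $(\A,\sigma)$ and a rational subalgebra of $\A$. The values of the zero temperature states on the subalgebra generate $\Q^{\mathrm{ab}}$, and symmetries of the system act on these values as the Galois group. Connes and Marcolli \cite{CM} found a nonabelian version for $GL_2$. Its pure ground states form the tower of modular curves, and their values generate the modular field. The automorphism group $GL_2(\Ad_f)/\Q^\times$ of this field acts through endomorphisms of the system. Ha and Paugam \cite{HP} then attached a system to every Shimura datum. Equilibrium states were studied for $GL_2$ by Laca, Larsen and Neshveyev \cite{LLN}, for $GL_n$ by Shen \cite{Shen}, and for the Siegel modular variety of degree $2$ by Abouamal \cite{Ab1,Ab2}.

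In these constructions the rational subalgebra and the symmetries are supplied from outside, by means of modular functions and ad\`eles. One would like to know whether the pair $(\A,\sigma)$ determines them. For number fields the reconstruction problem was raised by Cornelissen and Marcolli \cite{CoM}. The field was recovered from the underlying semigroup action in \cite{CDLMS,CLMS}, and from the $C^*$-algebra by Kubota and Takeishi \cite{KT}; see also \cite{BT}. These results concern commutative groups. For a noncommutative group it was not known, as far as we are aware, whether the system determines the group. Nor was it known whether the $GL_2$-system has symmetries acting on ground states in ways other than those found in \cite{CM}.

In this paper we answer both questions. We work with Shimura data whose adjoint group is $\Q$-simple and whose centre is compact modulo scalars. An isomorphism of systems induces a homeomorphism $h$ between the spaces of pure ground states, which are the Shimura varieties at infinite level. Our first result (Theorem \ref{noncompact}) is that in the noncompact case $h$ is given on every connected component by an isomorphism of the adjoint groups defined over $\Q$. In particular $h$ preserves the special points and the Hecke correspondences, and it is holomorphic or antiholomorphic on each irreducible factor of the symmetric domain. In the compact case we obtain such an isomorphism at bounded distance from $h$ (Theorem \ref{compact}). Our last result (Theorem \ref{siegel}) concerns the Siegel system of any degree $n\geq1$. Its symmetries, including endomorphisms of the kind used in \cite{CM}, act on the pure ground states through exactly the group
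\[
GSp_{2n}(\Ad_f)/\Q^\times\ \times\ \{1,\text{complex conjugation}\}.
\]
Consequently the Siegel modular field, regarded as a field of functions on the ground states, is determined by $(\A,\sigma)$ up to complex conjugation (Corollary \ref{arith}). We do not assume that isomorphisms preserve any subalgebra.

There are two main difficulties. The first is that a Shimura variety has a great many homeomorphisms, so that the topology of the ground states cannot determine its geometry. We look instead at highly excited states lying over ground states that escape to a cusp. These states accumulate on other ground states, and we show that the resulting limit sets are horospherical. The second difficulty is that the horospheres may have large codimension, so that they do not directly determine a distance. We overcome it with the Howe--Moore theorem.

Our description of ground states adapts the boundary set argument of Renault, as developed in \cite{LLN2}. The computation of limit sets has an abelian antecedent in the work of Laca and Raeburn \cite{LR}. The idea that a pattern of horospheres forces rigidity appears, in other settings, in the work of Marcus \cite{Mar} and Schwartz \cite{Sch}. The compact case uses only the topology of the ground states, and it is a variant of known arguments on solenoids and congruence subgroups \cite{Od,KP,Ku}.

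\subsection*{Notations and conventions}
We write $\Ad=\R\times\Ad_f$ for the ad\`eles of $\Q$, and $g=(g_\infty,g_f)$ for an adelic point. A superscript $0$ denotes an identity component. For a lattice $\Lambda$ in a rational vector space $V$ and $l\in GL(V)(\Ad_f)$, we put $\hat\Lambda=\Lambda\otimes\hZ$ and $l\Lambda=V\cap l\hat\Lambda$. For any two lattices, $[\Lambda_1:\Lambda_2]$ is the covolume of $\Lambda_2$ divided by that of $\Lambda_1$. When two systems are compared, the objects attached to the second carry a prime.

\section{Background}

\subsection{Ground states and symmetries}\label{sym}
A covariant representation of a $C^*$-dynamical system $(\A,\sigma)$ is a pair $(\pi,H)$ with $\pi(\sigma_t(a))=e^{itH}\pi(a)e^{-itH}$. Such pairs are the representations of $\A\rtimes_\sigma\R$. Let $\C(\A)$ be the set of unitary equivalence classes of pairs in which $\pi$ is irreducible and $H$ is bounded below. Every pure ground state gives an element of $\C(\A)$, and $\R$ acts on $\C(\A)$ by adding constants to $H$. We call this action the \emph{flow}. As a subset of the spectrum of $\A\rtimes_\sigma\R$, the set $\C(\A)$ carries a topology, which in general is not Hausdorff. We call it the \emph{weak topology}, and write $c_k\rightharpoonup c$ for convergence in it.

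\begin{definition}
A \emph{symmetry} from $(\A',\sigma')$ to $(\A,\sigma)$ is an equivariant $*$-isomorphism $\theta$ of $\A'$ onto a corner $E\A E$. Here $E$ is a $\sigma$-invariant projection in the multiplier algebra of $\A$, and we require that $E\geq vv^*$ for some isometric multiplier $v$ that is an eigenvector of $\sigma$.
\end{definition}

Isomorphisms are the case $E=1$. The endomorphisms of Connes and Marcolli are also symmetries; see the proof of Theorem \ref{siegel}.

Because of $v$, the projection $E$ is full, and $H$ is bounded below if and only if its restriction to the range of $\pi(E)$ is. Restriction to a full corner is a homeomorphism of spectra. Hence restriction followed by composition with $\theta$ is a bijection
\[
\Phi:\C(\A)\longrightarrow\C(\A')
\]
which commutes with the flow and is a homeomorphism for the weak topologies.

\subsection{Bost--Connes--Marcolli systems}
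Let $(G,X)$ be a Shimura datum \cite{Mil}, let $G\subset GL(V)$ be a faithful rational representation, and let $L\subset V$ be a lattice. Throughout the paper we assume:
\begin{itemize}
\item[(H1)] $G$ contains the scalars, and $Z(\R)/\R^\times$ is compact, where $Z$ is the centre of $G$;
\item[(H2)] the adjoint group $G^{\ad}$ is nontrivial and $\Q$-simple.
\end{itemize}
Condition (H1) holds for every datum of Hodge type in a symplectic representation. It also holds for the product of $\mathbb G_m$ with any adjoint group.

Let $M$ be the Zariski closure of $G$ in $\mathrm{End}(V)$, so that $M\cap GL(V)=G$. Fix $z_0\in X$ and let $X^+$ be its connected component. The stabiliser of $z_0$ in $G(\R)$ is $\R_{>0}\times K_\infty$ with $K_\infty$ compact. We put
\[
\Sh=G(\Q)\backslash X\times G(\Ad_f),\qquad \C=G(\Q)\backslash G(\Ad)/K_\infty ,
\]
and identify $\C$ with $\Sh\times\R$ by $[g]\mapsto([g_\infty z_0,g_f],\log|\det g|_{\Ad})$. We call the quotient topology on $\C$ the \emph{ordinary} topology.

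Let $\Lat=\{lL: l\in G(\Ad_f)\}$. By (H1), the group $G(\Q)$ acts properly on $X\times\Lat$. For $m\in M(\Ad_f)$ put $\Lat_m=\{\Lambda\in\Lat: m\hat L\subset\hat\Lambda\}$. Consider the continuous $G(\Q)$-invariant functions
\[
f(z,m;\Lambda_1,\Lambda_2),\qquad z\in X,\quad m\in M(\Ad_f),\quad \Lambda_1,\Lambda_2\in\Lat_m,
\]
with compact support modulo $G(\Q)$. For each $(z,m)$, such a function is the matrix of a bounded operator on $\ell^2(\Lat_m)$. These functions form a $*$-algebra under matrix multiplication, and $\A$ is its completion in the supremum of the operator norms. The time evolution is
\[
\sigma_t(f)(z,m;\Lambda_1,\Lambda_2)=[\Lambda_1:\Lambda_2]^{it}f(z,m;\Lambda_1,\Lambda_2).
\]
This is the system of \cite{HP} for the maximal level structure. The two descriptions are related by $(g,\rho,[z,l])\mapsto(z,l\rho;lg^{-1}L,lL)$.

The diagonal matrices give a subalgebra $C_0(\Y)\subset\A$ containing an approximate unit, where
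\[
\Y=G(\Q)\backslash\{(z,m,\Lambda):\Lambda\in\Lat_m\}.
\]
Bounded continuous functions on $\Y$ are multipliers of $\A$. The map $[z,m]\mapsto[z,m,mL]$ embeds $\Sh$ in $\Y$ as the closed subset where $m\hat L=\hat\Lambda$.

For $x=[z,m]\in\Sh$, let $\pi_x$ be the representation at $(z,m)$ on $\Hs_x=\ell^2(\Lat_m)$, and put
\[
H_x\delta_\Lambda=\log[\Lambda:mL]\,\delta_\Lambda,\qquad \varphi_x(f)=f(z,m;mL,mL).
\]
Distinct lattices in $\Lat_m$ give distinct points of $\Y$, and any two of them are joined by a nonzero matrix entry. So $\pi_x$ is irreducible. Also $H_x\geq0$, and its kernel is spanned by $\delta_{mL}$. Thus $\varphi_x$ is a pure ground state.

\subsection{Results on algebraic groups}
We use the following standard facts. Let $A$ be a maximal $\Q$-split torus of $G$, and let $\tilde G$ be the simply connected cover of the derived group.
\begin{itemize}
\item[(R)] There is a compact set $\Omega$ with $G(\Ad)=G(\Q)A(\R)^0\Omega$. The space $\Sh$ is compact if and only if $G^{\ad}$ is anisotropic. The quotient $\tilde G(\Q)\backslash\tilde G(\Ad)$ has finite volume \cite[Ch.~4 and 5]{PR}.
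\item[(W)] Let $B$ be a connected linear algebraic group over $\Q$ and $S$ a finite set of places. The closure of $B(\Q)$ in $\prod_{v\in S}B(\Q_v)$ is open. It is the whole product if $S=\{\infty\}$ or if $B$ is a rational variety \cite[Ch.~7]{PR}.
\item[(L)] In characteristic zero, a completely reducible subgroup of the rational points of a linear algebraic group lies in a reductive complement to the unipotent radical, defined over the ground field \cite{Mos}.
\item[(M)] In a unitary representation of a connected simple Lie group with finite centre, a vector fixed by a closed noncompact subgroup is fixed by the whole group \cite{HM}.
\end{itemize}

\section{Representations of positive energy}

\subsection{Classification}
We first show that the energy can be lowered at every point of $\Y$ outside $\Sh$. Some care is needed because points may have nontrivial stabilisers.

\begin{lem}\label{lower}
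Suppose that $\Lambda\in\Lat_m$ and $m\hat L\neq\hat\Lambda$. Let $\Delta$ be the stabiliser of $(z,m)$ in $G(\Q)$. There is $\Lambda_1\in\Lat_m$ with $[\Lambda:\Lambda_1]\geq2$ such that every element of $\Delta$ fixing $\Lambda_1$ also fixes $\Lambda$.
\end{lem}

\begin{proof}
Choose a prime $p$ with $m_pL_p\neq\Lambda_p$. If $m_p$ is invertible, then $\Delta=1$, and we obtain $\Lambda_1$ by replacing $\Lambda_p$ with $m_pL_p$.

Suppose that $m_p$ is singular, and let $B=\{g\in G_{\Q_p}:gm_p=m_p\}$. Over $\bar\Q_p$, choose a formal curve in $G$ tending to $m_p$ and apply the Cartan decomposition over $\bar\Q_p((t))$. This gives $m_p=g_1\varepsilon g_2$, where $g_1,g_2\in G(\bar\Q_p)$ and $\varepsilon=\lim_{t\to0}\lambda(t)$ for a nontrivial cocharacter $\lambda$ with nonnegative weights. Then $g_1\lambda g_1^{-1}$ takes values in $B$. Hence $\det$ is nontrivial on $B^0$.

The group $\Delta\subset B(\Q_p)$ fixes $z$, so it acts completely reducibly on $V$. By (L) it lies in a reductive complement $R$ of $B$. Since $\det$ is nontrivial on $R^0$, the centre of $R^0$ has a $\Q_p$-rational cocharacter $\mu$ with $\langle\det,\mu\rangle>0$. The orbit of $\mu$ under $R(\Q_p)$ is finite. Replacing $\mu$ by the sum of this orbit, we may assume that it commutes with $\Delta$. The lattice $\Lambda_1=\mu(p)\Lambda$, where $\mu(p)$ acts at the prime $p$ only, has the required properties.
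\end{proof}

\begin{prop}\label{class}
The map $(x,t)\mapsto(\pi_x,H_x+t)$ is a bijection of $\C$ onto $\C(\A)$. In particular, the pure ground states are the states $\varphi_x$ with $x\in\Sh$.
\end{prop}

\begin{proof}
The map is injective, since a pair determines its lowest energy $t$ and its ground state $\varphi_x$. Let $(\pi,H)\in\C(\A)$, and let $t$ be the bottom of the spectrum of $H$. Take a unit vector with spectral support in $[t,t+\frac12]$, and let $\omega$ be its state. The restriction of $\omega$ to $C_0(\Y)$ is a probability measure $\mu$.

Let $y=[z,m,\Lambda]\notin\Sh$, and take $\Lambda_1$ and $\Delta$ from Lemma \ref{lower}. By properness, $(z,m)$ has a compact neighbourhood $U$ on which both lattices are admissible, and such that $\gamma\Lambda_1=\Lambda_1$ and $\gamma U\cap U\neq\emptyset$ imply $\gamma\in\Delta$. Choose a continuous function $F\geq0$ supported in $U$ with $F(z,m)>0$. Let $f$ be the sum of the $G(\Q)$-translates of $F\otimes e_{\Lambda_1,\Lambda}$, where $e_{\Lambda_1,\Lambda}$ is a matrix unit.

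In $f^*f$, the term indexed by two translates $\gamma_1,\gamma_2$ vanishes unless $\gamma_1^{-1}\gamma_2$ lies in $\Delta$ and fixes $\Lambda_1$. In that case $\gamma_1\Lambda=\gamma_2\Lambda$. So $f^*f$ is a nonnegative function on $\Y$, positive at $y$. But $f$ lowers the energy by at least $\log2>\frac12$, whence $\omega(f^*f)=0$. Therefore $\mu$ is supported on $\Sh$.

Choose continuous functions $F_j:\Y\to[0,1]$ decreasing to the indicator of $\Sh$. Then $\omega(f)=\omega(F_jfF_j)$ for all $f$. If $f$ has compact support and zero diagonal, then $F_jfF_j\to0$ uniformly by Dini's theorem, and hence in norm. It follows that $\omega=\int\varphi_x\,d\mu(x)$. As $\omega$ is pure, it equals some $\varphi_x$. Thus $\pi\cong\pi_x$, and by irreducibility $H-H_x$ is a constant.
\end{proof}

From now on we identify $\C(\A)$ with $\C$. A symmetry therefore induces a bijection $h:\Sh\to\Sh'$ of the spaces of flow orbits. For an isomorphism it is given by $\varphi_x\circ\theta=\varphi_{h(x)}$.

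\begin{lem}\label{weak}
We have $[g_k]\rightharpoonup[g]$ if and only if there are $\gamma_k\in G(\Q)$ and $\kappa_k\in K_\infty$ such that $\gamma_kg_k\kappa_k\to g$ in $M(\Ad)$. In that case there are basis vectors $\delta_{\Lambda_k}$ in the representations $[g_k]$ whose states converge to the ground state of $[g]$.
\end{lem}

\begin{proof}
In the representation $[g]$, the vector $\delta_\Lambda$ determines the point
\[
y(g,\Lambda)=\big([g_\infty z_0,g_f,\Lambda],\ \log|\det g|_{\Ad}+\log[\Lambda:g_fL]\big)\in\Y\times\R,
\]
whose second coordinate is its energy. We claim that $[g_k]\rightharpoonup[g]$ if and only if
\begin{equation}\label{conv}
y(g_k,\Lambda_k)\longrightarrow y(g,g_fL)\qquad\text{for some lattices }\Lambda_k.
\end{equation}
If \eqref{conv} holds, the pure states of $\A\rtimes\R$ defined by $\delta_{\Lambda_k}$ converge to the one defined by $\delta_{g_fL}$. Hence the representations converge \cite[3.4.11]{Dix}. Conversely, take $F\in C_c(\Y)$ and $\psi\in C_c(\R)$ with $F\otimes\psi$ nonzero at $y(g,g_fL)$. The element $F\psi(H)$ of the crossed product is nonzero in $[g]$, hence in $[g_k]$ for large $k$. It is diagonal in the lattice basis, so some $y(g_k,\Lambda_k)$ lies in the support of $F\otimes\psi$. Shrinking the supports gives \eqref{conv}.

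After translating by elements of $G(\Q)$, we may take $\Lambda_k=g_fL$ in \eqref{conv}. The energy is then $\log|\det g_{k,\infty}|+\log|\det g_f|_{\Ad_f}$. So \eqref{conv} says that $g_{k,\infty}K_\infty\to g_\infty K_\infty$ and that $g_{k,f}\to g_f$ in $M(\Ad_f)$.
\end{proof}

\subsection{Limit sets}
Convergence in $M(\Ad_f)$ puts no condition on inverses at large primes. A sequence in $\C$ can therefore have many weak limits, and we now compute them.

\begin{definition}
A \emph{face} is a subspace $W\subset V$ that is the fixed space of a $\Q$-rational cocharacter $\lambda$ of $G$ with nonnegative weights. It is \emph{proper} if $W\neq0$ and $W\neq V$. We write $P_W$ for its stabiliser in $G$ and $G_W$ for its pointwise stabiliser.
\end{definition}

\begin{lem}\label{faces}
Proper faces exist if $G^{\ad}$ is isotropic. If $W$ is proper, then $P_W$ is a parabolic subgroup containing no simple factor of the derived group of $G_\R$. Moreover $G_W$ contains the unipotent radical of a proper rational parabolic subgroup.
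\end{lem}

\begin{proof}
Twisting a noncentral cocharacter by scalars so that its lowest weight is $0$ gives a proper face. Now let $W$ be proper and defined by $\lambda$. The parabolic subgroup attached to $\lambda^{-1}$ preserves $W$, and its unipotent radical lowers weights, so it fixes $W$ pointwise.

Suppose that $P_W$ contains a simple factor. Then $P_W=G$ by (H2). By (H1) the group of rational characters of $G$ has rank one, so $(\det|_W)^{\dim V}=\det^{\dim W}$. Evaluating on $\lambda$ shows that $\lambda$ is trivial, a contradiction.
\end{proof}

Let $\mathbf G_W$ be the closure of $G_W(\Q)$ in $G_W(\Ad)$ for the topology induced by $\prod_vG_W(\Q_v)$. It is a subgroup, and it contains $G_W(\R)^0$ by (W). For $g\in G(\Ad)$, let $S(W,g)\subset\C$ be the image of $\mathbf G_Wg$.

Call a sequence in $\C$ \emph{steady} if all its subsequences have the same set of weak limits. Call this set, when it is nonempty, a \emph{limit set}. These notions depend only on the weak topology.

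\begin{prop}\label{limit}
The limit sets are exactly the sets $S(W,g)$, where $W$ is a face and $g\in G(\Ad)$.
\end{prop}

\begin{proof}
By (R), every sequence has a subsequence $[a_k\omega_k]$ with $a_k\in A(\R)^0$ and $\omega_k\to\omega$ in $G(\Ad)$. We may assume that $\chi(a_k)$ converges in $[0,\infty]$ for every weight $\chi$ of $A$ in $V$. By Lemma \ref{weak}, each weak limit has the form $[g\omega]$, where $g\in G(\Ad)$ and
\begin{equation}\label{gamma}
\gamma_ka_k\longrightarrow g\quad\text{in }M(\Ad),\qquad \gamma_k\in G(\Q),
\end{equation}
along a subsequence. Conversely, if \eqref{gamma} holds along the whole sequence, then $[g\omega]$ is a weak limit.

Assume \eqref{gamma}, and let $v\in V$ be nonzero of weight $\chi$. The vectors $\gamma_kv$ converge in $V(\Ad_f)$, so they lie in a fixed lattice. The vectors $\chi(a_k)\gamma_kv$ converge in $V(\R)$. This is impossible if $\chi(a_k)\to\infty$, so in that case there are no limits.

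In the remaining case, let $W$ be the sum of the weight spaces on which $\chi(a_k)$ does not tend to $0$. Put $A_W=(A\cap G_W)^0$. After absorbing a convergent factor into $\omega_k$, we may assume that $a_k\in A_W(\R)^0$. For large $k$, the real cocharacter $-\log a_k$ of $A_W$ is positive on all the other weights. Hence some integral cocharacter is too, and $W$ is a face. We show that the sequence is steady with limit set $S(W,\omega)$. This proves the proposition, because the sequence $[\lambda(1/k)\omega]$, with $\lambda(1/k)$ at the real place, yields any prescribed face.

Assume \eqref{gamma} again. For $v\in W$, the vectors $\gamma_kv$ converge in $V(\Ad)$, in which $V$ is discrete. So for large $k$ we have $\gamma_k=\gamma\eta_k$ with $\gamma$ fixed and $\eta_k\in G_W(\Q)$. Since $\eta_ka_k\in\mathbf G_W$, we get $g\in\gamma\mathbf G_W$. Thus every weak limit of every subsequence lies in $S(W,\omega)$.

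Conversely, let $g\in\mathbf G_W$, and let $\mathcal N=\prod_v\mathcal N_v$ be a basic open neighbourhood of $g$ in $M(\Ad)$. Take a finite set $S$ of primes such that, for $p\notin S$, the set $\mathcal N_p$ consists of all the points of $M(\Q_p)$ preserving $L_p$, and $L_p$ is the sum of its intersections with the weight spaces. It suffices to find $\gamma_k\in G(\Q)$ with $\gamma_ka_k\in\mathcal N$ for all large $k$.

Choose $\eta\in G_W(\Q)$ lying in $\mathcal N_v$ for $v\in S\cup\{\infty\}$. Choose an integer $N$, whose prime factors are the primes of $S$, such that
\[
\eta\cdot\big(X_*(A)\otimes(1+N\Z_p)\big)\subset\mathcal N_p\qquad(p\in S).
\]
Next choose multiplicatively independent integers $d,d_1>1$, both congruent to $1$ modulo $N$. We arrange that $d$ is divisible by $d_1$, and by every prime outside $S$ at which $\eta$ is not integral.

The group $X_*(A_W)\otimes\langle d,d_1\rangle$ is dense in $A_W(\R)^0$. Pick $\mu_k\in X_*(A_W)$ such that the sequence $\mu_k(d)a_k$ is bounded in $A_W(\R)^0$. Then there are elements $b_k$, taken from a finite subset of this dense group, such that
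\[
\gamma_k=\eta\, b_k\,\mu_k(d)
\]
satisfies $\gamma_ka_k\in\mathcal N_\infty$. We check that $\gamma_k\in\mathcal N_p$ at each prime.
\begin{itemize}
\item For $p\in S$, this holds by the choice of $N$.
\item For $p\notin S$ with $p\nmid d$, all three factors of $\gamma_k$ are integral.
\item For $p\mid d$, note that $\langle\chi,\mu_k\rangle\to+\infty$ for every weight outside $W$. So $b_k\mu_k(d)$ tends $p$-adically to the projection $\varepsilon$ onto $W$ along the other weight spaces. Hence $\gamma_k\to\eta\varepsilon=\varepsilon$. As $\varepsilon$ is integral at $p$, so is $\gamma_k$ for large $k$.\qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{homeo}
The map $\Phi:\C\to\C'$ induced by a symmetry is a homeomorphism for the ordinary topologies. It carries the family of limit sets of $\C$ onto that of $\C'$.
\end{cor}

\begin{proof}
The second assertion is clear. The set $S(W,g)$ is a point if and only if $W=V$, since otherwise $|\det|_{\Ad}$ is not constant on it. In the preceding proof, $W=V$ is the case $a_k=1$. So a sequence converges to $c$ in the ordinary topology if and only if it is steady with limit set $\{c\}$.
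\end{proof}

\section{Rigidity analysis}

Fix a symmetry $\theta$ from $(\A',\sigma')$ to $(\A,\sigma)$, where both data satisfy (H1) and (H2). Let $\Phi:\C\to\C'$ and $h:\Sh\to\Sh'$ be the induced homeomorphisms.

Let $\Pp\cong X^+\times\R$ be the component of $G(\R)/K_\infty$ containing the base point $o$, and let $G(\Q)_+$ be the stabiliser of $X^+$ in $G(\Q)$. By (W), the map $\Pp\times G(\Ad_f)\to\C$ is onto. It is a covering with group $G(\Q)_+$. The path components of $\C$, which we call \emph{leaves}, are the injective images of the sets $\Pp\times\{l\}$. Each leaf is dense in its connected component.

Since $\Pp$ is contractible and $G(\Ad_f)$ is a disjoint union of arbitrarily small compact open sets, $\Phi$ has a continuous lift
\[
(Q,l)\longmapsto(\phi_l(Q),\psi(l)).
\]
Lifting $\Phi^{-1}$ in the same way shows that each $\phi_l:\Pp\to\Pp'$ is a homeomorphism. Inversion is continuous for homeomorphisms of manifolds, so $\phi_l^{-1}$ also depends continuously on $l$. As $\phi_l$ commutes with the flow, it induces a homeomorphism $h_l:X^+\to X'^+$, and
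\[
h[z,l]=[h_l(z),\psi(l)].
\]
For an isomorphism $\alpha:G^{\ad}\to G'^{\ad}$, we denote by $\alpha_*:X^+\to X'^+$ the unique $\alpha$-equivariant map.

\subsection{The noncompact case}
Assume that $\Sh$, and hence $\Sh'$, is not compact. Then the adjoint groups are isotropic and have no compact real factor. Let $D$ be the image of the connected group $\tilde G(\R)$ in $G(\R)$. It acts on $\Pp=X^+\times\R$ through the action of $G^{\ad}(\R)^0$ on the first factor.

Let $\F$ be the set of subspaces $gW_\R$ of $V_\R$, where $g\in D$ and $W$ is a proper face. By Lemma \ref{faces}, it is a finite union of compact $D$-orbits. By (W), the proper faces are dense in it. If $\xi$ is a face or an element of $\F$, let $G_\xi$ be its pointwise stabiliser, and define the \emph{horosphere} through $Q\in\Pp$ by
\[
\Oo_\xi(Q)=G_\xi(\R)^0\,Q .
\]

\begin{lem}\label{horo}
\begin{enumerate}
\item The set $\Oo_\xi(Q)$ determines $\xi$.
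\item Let $Q=gK_\infty$. The limit sets through $[Q,l]$ are the sets $S(W,(g,l))$, where $W$ is a face. In the preimage of $S(W,(g,l))$ in $\Pp\times\{l\}$, the connected component of $Q$ is $\Oo_W(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a $K_\infty$-invariant norm on $V_\R$, and suppose that $\Oo_\xi(Q)\subset\Oo_{\xi_1}(Q)$. For $v\in\xi_1$, the function $gK_\infty\mapsto\|g^{-1}v\|$ is constant on $\Oo_{\xi_1}(Q)$. So the orbit of $v$ under a cocharacter defining $\xi$ is bounded, and $v\in\xi$. Hence $\xi_1\subset\xi$, and the assertion follows by symmetry.

(2) If $(g,l)\in\gamma\mathbf G_W\omega K_\infty$ with $\gamma\in G(\Q)$, then $S(W,\omega)=S(\gamma W,(g,l))$. This gives the first assertion. Next suppose that $(g_1,l)=\gamma u(g,l)\kappa$ with $u\in\mathbf G_W$ and $\kappa\in K_\infty$. Then $\gamma u_f=1$, so $\gamma$ fixes $W$ pointwise. The preimage therefore lies between $\Oo_W(Q)$ and $G_W(\R)Q$. The latter is a finite union of closed $G_W(\R)^0$-orbits.
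\end{proof}

\begin{lem}\label{j}
For each $l$ there is a unique bijection $j_l:\F\to\F'$ such that
\begin{equation}\label{match}
\phi_l(\Oo_\xi(Q))=\Oo_{j_l(\xi)}(\phi_l(Q))\qquad(\xi\in\F,\ Q\in\Pp).
\end{equation}
It takes faces to faces, and $j_l(\xi)$ is continuous in $(l,\xi)$.
\end{lem}

\begin{proof}
Consider the set of quadruples $(l,Q,\xi,\xi')$ with $\xi\in\F$, $\xi'\in\F'$ and $\phi_l(\Oo_\xi(Q))=\Oo_{\xi'}(\phi_l(Q))$. We claim that it is closed. A convergent sequence in $\F$ can be written $\xi_k=g_k\xi$ with $g_k\to1$ in $D$, and then $\Oo_{\xi_k}(Q_k)=g_k\Oo_\xi(g_k^{-1}Q_k)$. The same holds in $\F'$. Since $G_{\xi'}(\R)^0$ acts properly on $\Pp'$, its orbit relation is closed. So one inclusion passes to the limit. The other follows in the same way, using $\phi_l^{-1}$.

Fix $l$ and a proper face $W$. By Corollary \ref{homeo} and Lemma \ref{horo}, for each $Q$ there is exactly one face $W'$ with $\phi_l(\Oo_W(Q))=\Oo_{W'}(\phi_l(Q))$. It is proper, because the faces $V'$ and $0$ give a point and the whole of $\Pp'$. Sorting the points $Q$ according to $W'$ partitions $\Pp$ into countably many closed sets. By Sierpi\'nski's theorem, an interval has no such partition with more than one nonempty part. So $W'$ does not depend on $Q$.

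Since faces are dense in $\F$ and $\F'$ is compact, the claim now gives \eqref{match} for every $\xi$. Uniqueness follows from Lemma \ref{horo}(1), and bijectivity from the same argument for $\Phi^{-1}$. Finally $(l,\xi)\mapsto j_l(\xi)$ has closed graph and compact target, so it is continuous.
\end{proof}

We now construct a distance from the horospheres. Let $\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of the Lie algebra of $D$ at $z_0$. Choose a $K_\infty$-invariant inner product on $V_\R$ for which $\mathfrak p$ acts by symmetric operators. For $\xi\in\F$, let $w_\xi$ be a unit vector spanning the top exterior power of $\xi$, and put
\[
\beta_\xi(gK_\infty)=\frac{\dim V}{\dim\xi}\log\|g^{-1}w_\xi\|,\qquad
B_\xi(Q_1,Q_2)=\beta_\xi(Q_2)-\beta_\xi(Q_1).
\]
The function $\beta_\xi$ is constant on each $\Oo_\xi(Q)$, and it decreases by $t$ under the flow at time $t$. The function $B$ is invariant when an element of $D$ or $G(\Q)_+$ is applied to $\xi$, $Q_1$ and $Q_2$ simultaneously. Define
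\[
\delta(Q_1,Q_2)=\max_{\xi\in\F}B_\xi(Q_1,Q_2),\qquad d(z_1,z_2)=\delta(Q_1,Q_2)+\delta(Q_2,Q_1),
\]
where $Q_i\in\Pp$ is any point over $z_i\in X^+$.

\begin{lem}\label{metric}
The function $d$ is a proper $D$-invariant metric inducing the usual topology of $X^+$. The identity component of its isometry group is $G^{\ad}(\R)^0$.
\end{lem}

\begin{proof}
Symmetry, continuity, invariance and the triangle inequality are clear. Let $0\neq Y\in\mathfrak p$. The function $s\mapsto\delta(o,e^{sY}o)$ is convex and vanishes at $0$. We claim that $\delta(o,e^Yo)>0$.

Let $w=w_W$ for a proper face $W$, and let $k$ run over the compact group $\exp\mathfrak k$. Jensen's inequality gives
\[
\log\|e^{-Y}kw\|\geq-\langle Ykw,kw\rangle,
\]
with equality only if $kw$ is an eigenvector of $Y$. The right side has mean zero over $k$, because $\mathfrak p$ has no nonzero $\mathfrak k$-invariant vector. If $\delta(o,e^Yo)\leq0$, both sides therefore vanish identically, and $Ykw=0$ for all $k$. The span of the conjugates of $Y$ contains the $\mathfrak p$-part of some simple factor. That factor then fixes $w$, contrary to Lemma \ref{faces}. This proves the claim. By convexity, $d(z_0,e^Yz_0)$ grows at least linearly along rays, and the first assertion follows.

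The isometry group $I$ of $d$ is thus locally compact and second countable, with compact stabilisers. It acts faithfully and transitively on a connected manifold, so it is a Lie group by the theorem of Montgomery and Zippin \cite{MZ}. It therefore preserves a Riemannian metric on $X^+$. This metric is $D$-invariant, hence symmetric, and the identity component of its isometry group is $G^{\ad}(\R)^0$.
\end{proof}

\begin{thm}\label{noncompact}
Suppose that $\Sh$ is not compact. For every $l\in G(\Ad_f)$ there is an isomorphism $\alpha:G^{\ad}\to G'^{\ad}$, defined over $\Q$, such that
\[
h[z,l]=[\alpha_*(z),\psi(l)]\qquad(z\in X^+).
\]
Moreover $\phi_l(z,t)=(\alpha_*(z),t+t_0)$ for some constant $t_0$.
\end{thm}

\begin{proof}
Fix $l$, a proper face $W$, and points $Q_1,Q_2\in\Pp$. For $g\in\tilde G(\R)$ and $l_1\in\tilde G(\Ad_f)$, put
\[
c(g,l_1)=B'_{j_{l_1l}(gW)}\big(\phi_{l_1l}(gQ_1),\phi_{l_1l}(gQ_2)\big).
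\]
This function is continuous by Lemma \ref{j}. For $\gamma\in G(\Q)_+$ and $l_2\in G(\Ad_f)$, there is $\gamma'\in G'(\Q)_+$ with $\phi_{\gamma l_2}\circ\gamma=\gamma'\circ\phi_{l_2}$. By uniqueness, also $j_{\gamma l_2}\circ\gamma=\gamma'\circ j_{l_2}$. So $c$ is a function on $\tilde G(\Q)\backslash\tilde G(\Ad)$.

Let $U\subset G_W$ be the unipotent radical from Lemma \ref{faces}, regarded as a subgroup of $\tilde G$. For $u\in U(\R)$ we have $guW=gW$ and $guQ_i\in\Oo_{gW}(gQ_i)$. By \eqref{match}, $c$ is therefore invariant under right translation by $U(\R)$. By (H2), this group meets every simple factor of $\tilde G(\R)$ in a noncompact subgroup. The bounded function $\arctan c$ is square integrable by (R), so (M) shows that it is invariant under $\tilde G(\R)$. By continuity, $c(g,1)=c(1,1)$ for all $g$.

Write $\phi=\phi_l$ and $j=j_l$. As $W$, $Q_1$ and $Q_2$ were arbitrary, we have proved that $B'_{j(\xi)}(\phi(Q_1),\phi(Q_2))$ is invariant under the simultaneous action of $D$ on $\xi$, $Q_1$ and $Q_2$. Taking the maximum over $\xi$, we see that $\phi g\phi^{-1}$ preserves $\delta'$ for every $g\in D$. Hence $h_lgh_l^{-1}$ is an isometry of $d'$. By Lemma \ref{metric}, and the same argument for $\Phi^{-1}$, the map $\alpha(g)=h_lgh_l^{-1}$ is an isomorphism of Lie groups $G^{\ad}(\R)^0\to G'^{\ad}(\R)^0$. It extends to an isomorphism of adjoint algebraic groups over $\R$, and $h_l=\alpha_*$.

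The maps $\phi g\phi^{-1}$ and $\alpha(g)$ of $\Pp'$ commute with the flow, preserve $\delta'$, and agree on $X'^+$. So they differ by the flow at a time independent of the point. This time is a homomorphism $D\to\R$, hence zero. Thus $\phi$ is $\alpha$-equivariant, which gives the last assertion. It also gives $j(g\xi)=\alpha(g)j(\xi)$. Writing $P_W$ for its image in $G^{\ad}$, we conclude that $\alpha(P_W)=P_{j(W)}$ for every proper face $W$.

It remains to show that $\alpha$ is defined over $\Q$. Let $\tau\in\mathrm{Aut}(\mathbb C)$ and put $\alpha_1=\alpha^{-1}\circ{}^\tau\!\alpha$. Since $P_W$ and $P_{j(W)}$ are rational, $\alpha_1$ preserves every $P_W$. For $\gamma\in G(\Q)$ it also preserves $P_{\gamma W}=\gamma P_W\gamma^{-1}$. Parabolic subgroups are their own normalisers, so $\gamma^{-1}\alpha_1(\gamma)\in P_W$ for every $W$. The intersection of all the $P_W$ is a proper normal $\Q$-subgroup of $G^{\ad}$, hence trivial. So $\alpha_1$ fixes the Zariski dense image of $G(\Q)$, and ${}^\tau\!\alpha=\alpha$.
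\end{proof}

The map $\alpha_*$ is holomorphic or antiholomorphic on each irreducible factor, and it intertwines the actions of the rational points. A point is special when it is fixed by $T(\R)^0$ for some maximal $\Q$-torus $T$. Hence $h$ carries the special points of $\Sh$ onto those of $\Sh'$.

\subsection{The compact case}

\begin{thm}\label{compact}
Suppose that $\Sh$ is compact. For every $l\in G(\Ad_f)$ there is an isomorphism $\alpha:G^{\ad}\to G'^{\ad}$, defined over $\Q$, such that $h_l$ is at bounded distance from $\alpha_*$.
\end{thm}

\begin{proof}
We use only that $h$ is a homeomorphism. After composing with right translations we may assume that $l=1$ and $\psi(1)=1$. Fix a neat compact open subgroup $U'\subset G'(\Ad_f)$ and put $\Gamma'=G'(\Q)_+\cap U'$. Choose $\epsilon>0$ such that the nontrivial elements of $\Gamma'$ move every point of $X'^+$ by more than $3\epsilon$.

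By compactness there is a neat compact open subgroup $U\subset G(\Ad_f)$ such that $h(xu)$ and $h(x)$ are at distance less than $\epsilon$ in $\Sh'/U'$ for all $x\in\Sh$ and $u\in U$. Let $\Gamma=G(\Q)_+\cap U$. For $\gamma\in\Gamma$ we have $[\gamma z,1]=[z,1]\gamma^{-1}$. So there is a unique $\vartheta(\gamma)\in\Gamma'$ with
\[
\mathrm{dist}\big(h_1(\gamma z),\vartheta(\gamma)h_1(z)\big)<\epsilon .
\]
By connectedness it does not depend on $z$, and $\vartheta$ is a homomorphism by the choice of $\epsilon$. Repeating the construction with smaller $U'$ shows that $\vartheta$ extends continuously to the closure $\bar\Gamma$ of $\Gamma$ in $U$. Since $h_1$ is onto, $\vartheta(\Gamma)$ acts cocompactly on $X'^+$, and so it has finite index in $\Gamma'$.

Let $R$ be the Zariski closure of the graph of $\vartheta$ in $G^{\ad}\times G'^{\ad}$. By Borel's density theorem it maps onto both factors. By (H2), it is either the graph of a $\Q$-isomorphism $\alpha$ or the whole product. In the first case $\alpha_*$ is $\vartheta$-equivariant, and the theorem follows from the cocompactness of $\Gamma$.

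In the second case, take a prime $p>\dim V$. The image of $\bar\Gamma$ in $(G^{\ad}\times G'^{\ad})(\Q_p)$ is compact and Zariski dense, hence open. So the kernel $N$ of $\bar\Gamma\to G^{\ad}(\Q_p)$ maps onto an open subgroup of $G'^{\ad}(\Q_p)$. In particular its Sylow pro-$p$ subgroups are nonabelian. But $N\subset Z(\Q_p)\times\prod_{q\neq p}GL(V)(\Q_q)$. For $q\neq p$, a pro-$p$ subgroup of $GL(V)(\Q_q)$ is a finite $p$-group, and it is abelian because $p>\dim V$. This is a contradiction.
\end{proof}

\subsection{The Siegel modular variety}
Now let $G=GSp_{2n}$ with $n\geq1$ and $L=\Z^{2n}$. Let $X$ be the union of the Siegel upper and lower half spaces, and let $z_0=i1_n$. We write $\nu$ for the multiplier of $G$, so that $\det=\nu^n$. The faces are $V$ and the isotropic subspaces. For $W=0$ and for $W$ a line, $G_W$ is a connected rational variety, so $\mathbf G_W=G_W(\Ad)$ by (W).

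For $\Lambda=lL$, let $\nu(\Lambda)$ be the positive rational generator of $\nu(l)\hZ$. Define a continuous function
\[
u:\Y\to\hZ,\qquad u[z,m,\Lambda]=\pm\,\nu(m)/\nu(\Lambda),
\]
where the sign is that of the half space containing $z$. On $\Sh$ it takes values in $\hZ^\times$, and by strong approximation its fibres are the connected components. The eigenvalues of $H_x$ are the numbers $n\log k$ with $k$ a positive integer. Directly from the definition,
\begin{equation}\label{level}
u=k\,u(x)\quad\text{on the eigenspace of $H_x$ with eigenvalue }n\log k.
\end{equation}

\begin{thm}\label{siegel}
The homeomorphisms of $\Sh$ induced by the symmetries of the Siegel system of degree $n$ are exactly the maps
\[
[z,l]\mapsto[z,lr]\qquad\text{and}\qquad[z,l]\mapsto[\bar z,lr],\qquad r\in GSp_{2n}(\Ad_f).
\]
They form a group isomorphic to $GSp_{2n}(\Ad_f)/\Q^\times\times\Z/2\Z$.
\end{thm}

\begin{proof}
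We first realise these maps. Replacing $z$ by $\bar z$ is an automorphism of $(\A,\sigma)$. For $s\in G(\Ad_f)$ with $s\hat L\subset\hat L$, put
\[
\theta_s(f)(z,m;\Lambda_1,\Lambda_2)=f(z,ms^{-1};\Lambda_1,\Lambda_2)
\]
when $\Lambda_1,\Lambda_2\in\Lat_{ms^{-1}}$, and put it equal to $0$ otherwise. For $n=1$ these are the endomorphisms of \cite{CM}. The map $\theta_s$ is an equivariant isomorphism onto the corner cut out by the condition $\Lambda\in\Lat_{ms^{-1}}$. If $q$ is a positive integer with $qs^{-1}$ integral, the isometry $\delta_\Lambda\mapsto\delta_{q^{-1}\Lambda}$ has range in this corner. So $\theta_s$ is a symmetry, and it induces right translation by $s^{-1}$. Every element of $G(\Ad_f)$ has the form $s^{-1}$ up to a rational scalar. A right translation is trivial exactly when $r\in\Q^\times$, and $z\mapsto\bar z$ is not holomorphic. This gives the description of the group.

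Now let $\theta$ be any symmetry. We proceed in three steps.

\emph{Step 1: $\Phi$ is a translation on each component.} Every $\Q$-automorphism of $G^{\ad}$ is conjugation by some $\gamma\in G(\Q)$. The corresponding map $\alpha_*$ is $z\mapsto\gamma z$ or $z\mapsto\gamma\bar z$, according to the sign of $\nu(\gamma)$. The element $\iota=\mathrm{diag}(1_n,-1_n)\in G(\R)$ normalises $K_\infty$, and right translation by $\iota$ induces $z\mapsto\bar z$. By Theorem \ref{noncompact}, $\Phi$ agrees on each leaf with right translation by an element of
\[
\R_{>0}\{1,\iota\}\times G(\Ad_f).
\]
By density, $\Phi$ agrees with a single such translation $r_a$ on the whole component of $\C$ where $u=a$, for each $a\in\hZ^\times$.

\emph{Step 2: the finite part of $r_a$ is independent of $a$ modulo $\Q^\times$.} Let $W=\Q w$ be a line, and let $S=S(W,g)$. The group $G_W$ contains a cocharacter with multiplier $t$, so $S$ meets every component. Both $\Phi(S)$ and $Sr_a=S(W,gr_a)$ are limit sets. They have the same nonempty intersection with some leaf, so they are equal by Lemma \ref{horo}.

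It follows that $r=r_ar_b^{-1}$ preserves $S(W,g)$ for all $a,b$ and $g$. Therefore $g_fr_fg_f^{-1}\in G(\Q)G_W(\Ad_f)$, and the vector $g_fr_fg_f^{-1}w$ is rational for every $g_f\in G(\Ad_f)$. Put $w_1=r_fw$. A rational vector is determined by any one of its components. Taking $g_f$ supported at a single prime $p$, we get
\[
gr_pg^{-1}w=w_1\qquad\text{for all }g\in G(\Q_p).
\]
The choice $g\in G_W(\Q_p)$ shows that $w_1$ is fixed by $G_W$. So $w_1=qw$ with $q\in\Q^\times$. Then $r_p$ acts by $q$ on the orbit of $w$, which spans $V$. Hence $r_f=q$.

We have now found $r\in G(\Ad_f)$ such that, on each component, $h$ is one of the two maps in the statement.

\emph{Step 3: the choice between the two maps is the same on all components.} Right translation multiplies $u$ by a constant, and conjugation multiplies it by $-1$. So it suffices to prove that $u(h(x))/u(x)$ is constant.

Let $n\log k(x)$ be the lowest eigenvalue of $H_x$ on $E\Hs_x$, where $E$ is the projection of $\theta$. By means of $\theta$ we identify $\Hs_{h(x)}$ with $E\Hs_x$. On this space $H_x=H_{h(x)}+n\log k(x)$.

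Fix $x_0,x\in\Sh$. The proof of Proposition \ref{limit}, with $a_i$ a sequence of scalars tending to $0$, shows that $(h(x_0),-i)$ converges weakly to every point of $\C$ as $i\to\infty$. By Lemma \ref{weak}, there are eigenvectors $\delta_i\in\Hs_{h(x_0)}$, of energies $n\log k_i$, whose states converge to $\varphi_{h(x)}$. When states converge to a state, they also converge on multipliers. Applying this to continuous functions of $u$ and using \eqref{level}, we get
\[
k_i\,u(h(x_0))\longrightarrow u(h(x))\quad\text{in }\hZ .
\]
Regarded as vectors in $E\Hs_{x_0}$, the $\delta_i$ have energies $n\log(k_ik(x_0))$. Their states converge on $E\A E$, and hence on $\A$, to the state of the lowest energy vector of $E\Hs_x$. The same argument gives
\[
k_i\,k(x_0)u(x_0)\longrightarrow k(x)u(x).
\]
Therefore $k(x)u(x)/u(h(x))=k(x_0)u(x_0)/u(h(x_0))$. Comparing valuations gives $k(x)=k(x_0)$, and the assertion follows.
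\end{proof}

Let $\mathfrak F$ be the Siegel modular field, that is, the union of the function fields over $\Q$ of the canonical models of all principal levels \cite[\S26]{Shi}, \cite{Mil}. Its elements are meromorphic functions on $\Sh$, and hence on the space of pure ground states. The group $G(\Ad_f)/\Q^\times$ acts by the automorphisms $\tau_r(F)(x)=F(xr)$ of Shimura's reciprocity law. The subgroup $G(\hZ)/\{\pm1\}$ is the Galois group of $\mathfrak F$ over the field of level one. Also $F[\bar z,l]=\overline{F[z,l]}$. For $n=1$, the field $\mathfrak F$ is the one generated by the ground state values of the arithmetic algebra of \cite{CM}. Theorem \ref{siegel} now takes the following form.

\begin{cor}\label{arith}
For every symmetry of the Siegel system there is $r\in GSp_{2n}(\Ad_f)$ such that either
\[
F\circ h=\tau_r(F)\ \text{ for all }F\in\mathfrak F,\qquad\text{or}\qquad F\circ h=\overline{\tau_r(F)}\ \text{ for all }F\in\mathfrak F,
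\]
and every $\tau_r$ occurs. In particular, the set of special ground states depends only on the $C^*$-dynamical system $(\A,\sigma)$. Up to complex conjugation, so do the field $\mathfrak F$ of functions on the pure ground states and the field generated by its finite values at any given pure ground state.
\end{cor}

\begin{remark}
In \cite{Ab1} the time evolution is defined by $\nu$ in place of $\det$, which only rescales time. The monoid used there is $\{m:m^t\Omega m\in\Ad_f\,\Omega\}$, where $\Omega$ is the symplectic form, and it is larger than $M$. We used the definition of $M$ as a closure only in Lemma \ref{lower}, to see that $\det$ is nontrivial on the identity component of the stabiliser of a singular element. This also holds in the larger monoid, since its singular elements have isotropic image. So Theorem \ref{siegel} applies to the system called the Connes--Marcolli $GSp_4$-system in \cite{Ab1}.
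\end{remark}

\begin{remark}
For general data we recover $G^{\ad}$ and the action on each connected component, but we make no claim about the centre of $G$. For compact Shimura varieties there are no proper faces, and we do not know whether the bounded error in Theorem \ref{compact} can be removed.
\end{remark}

\end{document}
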